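\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\bar{\mathbb R}^d_0}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ts}{TS^p_\alpha}
\newcommand{\conv}{\stackrel{v}{\rightarrow}}

\title{On the Tails of Tempered Stable Distributions:\\ Every Index and Every Linear Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabchak proved that a $p$-tempered $\alpha$-stable distribution is regularly varying with index $\varrho>\alpha\vee0$ exactly when its Rosi\'nski measure is. We give necessary and sufficient conditions, in terms of the Rosi\'nski measure, for the tail to converge under an arbitrary sequence of linear normalizations. This characterizes regular variation with every index $\varrho\ge0$ and operator regular variation with every exponent. We also find the exact tail asymptotics for every nonzero Rosi\'nski measure when $p<1$, or when $p=1$ and $\alpha>0$, and show that this range of parameters cannot be enlarged.
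\end{abstract}

\section{Introduction}

The tempered stable distributions of Rosi\'nski \cite{Ros} arise by damping the large jumps of a stable law with a completely monotone function. Grabchak \cite{G1} enlarged this family to the $p$-tempered $\alpha$-stable distributions, where $p>0$ and $\alpha<2$. Such a distribution $\mu$ is described by a shift and a Rosi\'nski measure $R$. The main theorem of \cite{G1} says that, for $\varrho>\alpha\vee0$, regular variation with index $\varrho$ is shared by $\mu$, its L\'evy measure $M$, and $R$. It omits the boundary index, and it requires one common scale for all directions.

We have two aims. The first is to remove these restrictions. For arbitrary constants $c_n\to\infty$ and matrices $A_n\to0$, we determine when $c_n\mu(A_nx\in\cdot)$ converges, and we identify the limit. The criterion has three conditions. For the normalizations of scalar or operator regular variation it reduces to the first of them, and in general the third is redundant precisely when $p\le1$. The second aim is to describe the tail of $\mu$ when $R$ has no regularity at all.

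Several earlier results are close to ours. For scalar normalization and positive index, the equivalence between $\mu$ and $M$ is in \cite{HL}. The passage from $M$ to $R$ is an inverse problem of the kind studied in \cite{JMRS} and \cite{DMRS}, whose scheme of compactness followed by uniqueness we adopt. Those papers use scalar normalization and a kernel with moments on both sides of the index, which our kernel lacks at the boundary. The weight $w$ and the sphere at infinity used below come from Grabchak's limit theorem for sequences of tempered stable laws \cite{G2}; see also \cite{G3} and the monograph \cite{G4}. When $c_n=n$ and the limit is a L\'evy measure, our problem is one of domains of attraction and can be handled by that theorem. In particular, we make no claim of novelty for the scalar case $\varrho=\alpha\in(0,2)$. Such an approach does not reach indices $\varrho\ge2$, matrix normalizations involving such indices, the index zero, or general $c_n$. Finally, Torricelli \cite{Tor} proved convolution equivalence for proper tempered stable laws with $d=1$, $p=1$ and $\alpha\in(0,2)$. Our last theorem builds on his use of log-convexity.

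In Section \ref{sec:levy} we compare limits of L\'evy measures with limits of Rosi\'nski measures. Section \ref{sec:limits} contains the main theorem, and Section \ref{sec:rv} applies it to regular variation. Exact tail asymptotics are the subject of Section \ref{sec:exact}.

We first fix notation. Write $\xi(x)=x/|x|$ and $\Rb=(0,\infty]\times\Sp$, so that $\Rb$ is $\R^d\setminus\{0\}$ together with a sphere at infinity. A measure on $\Rb$ is Radon if it is finite on each set $\{|x|>\epsilon\}$. Let $\mathcal C$ be the class of continuous functions on $\Rb$ that vanish for small $|x|$. These functions are bounded and uniformly continuous on $\R^d$. Vague convergence $\nu_n\conv\nu$ means that $\nu$ is Radon and $\int f\,\rd\nu_n\to\int f\,\rd\nu$ for all $f\in\mathcal C$. A sequence is \textbf{bounded} if $\sup_n\nu_n(|x|>\epsilon)<\infty$ for every $\epsilon>0$, which is equivalent to vague relative compactness. A measure $\nu$ is \textbf{full} if $\nu(\langle\theta,\xi(x)\rangle\ne0)>0$ for all $\theta\ne0$. For a matrix $A$, we denote by $A\nu$ the image of $\nu$ under $A$, with any mass at the origin discarded. The letter $C$ denotes finite constants that may change from line to line.

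If $X$ is infinitely divisible with L\'evy measure $M$, we write
\begin{equation}\label{eq:LI}
X=X_0+J_1+\dots+J_N,
\end{equation}
where the $J_i$ are the points of a Poisson process with intensity $M$ on $\{|x|>1\}$. The vector $X_0$ is independent of them, and $|X_0|$ has all exponential moments \cite[Section 25]{Sato}.

\section{L\'evy Measures and Rosi\'nski Measures}\label{sec:levy}

Fix $\alpha<2$. Let $g_p(t)=e^{-t^p}$ for $0<p<\infty$, and let $g_\infty=1_{[0,1)}$. Define
$$
\Upsilon_p\nu(B)=\int\!\int_0^\infty1_B(tx)t^{-1-\alpha}g_p(t)\,\rd t\,\nu(\rd x),\qquad
k_p(s)=\int_s^\infty t^{-1-\alpha}g_p(t)\,\rd t.
$$
Then $\Upsilon_p$ commutes with linear maps, and $\Upsilon_p\nu(|x|>r)=\int k_p(r/|x|)\nu(\rd x)$. For $p<\infty$ we have
\begin{equation}\label{eq:k}
k_p(s)\sim p^{-1}s^{-\alpha-p}e^{-s^p}\quad\mbox{as }s\to\infty.
\end{equation}
Put $w(x)=1$ for $|x|\le1$, and for $|x|>1$ put
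$$
w(x)=|x|^\alpha\ \mbox{ if }\alpha>0,\qquad w(x)=1+\log|x|\ \mbox{ if }\alpha=0,\qquad w(x)=1\ \mbox{ if }\alpha<0.
$$
By \cite{G1}, the Rosi\'nski measures are the measures $R$ on $\R^d\setminus\{0\}$ with $\int(|x|^2\wedge w(x))R(\rd x)<\infty$. For $p<\infty$, the distribution $\ts(R,b)$ is infinitely divisible with shift $b$, no Gaussian part, and L\'evy measure $M=\Upsilon_pR$. We will also use the L\'evy measure
$$
R^\sharp=\Upsilon_\infty R,
$$
which does not depend on $p$.

Every Radon measure on $\Rb$ can be written uniquely as $\eta=wR_0+\delta_\infty\otimes\lambda$, where $R_0$ lives on $\R^d\setminus\{0\}$ and $\lambda$ is a finite measure on $\Sp$. We set
$$
\Phi_p\eta=\Upsilon_pR_0+L_\lambda.
$$
For $\alpha>0$, $L_\lambda$ is the stable L\'evy measure $r^{-1-\alpha}\rd r\,\lambda(\rd u)$. For $\alpha=0$ it is $\delta_\infty\otimes\lambda$, and for $\alpha<0$ it is $k_p(0)\,\delta_\infty\otimes\lambda$. The measures $\eta$ and $\Phi_p\eta$ charge the same sets of directions. Thus one is nonzero, or full, exactly when the other is.

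\begin{lemma}\label{lem:kernel}
Fix $p\in(0,\infty]$.\\
1. If $\Phi_p\eta$ is Radon, then it determines $\eta$.\\
2. Let $\nu_n$ be Rosi\'nski measures. Then $\Upsilon_p\nu_n$ converges vaguely if and only if $w\nu_n\conv\eta$ for some $\eta$ and, in case $p<\infty$,
\begin{equation}\label{eq:T}
\sup_n\int_{|x|\le1}e^{-(\epsilon/|x|)^p}\nu_n(\rd x)<\infty\quad\mbox{for all }\epsilon>0.
\end{equation}
The limit is $\Phi_p\eta$.
\end{lemma}

\begin{proof}
Let $\tilde\eta=|x|^\alpha R_0+1_{\alpha>0}\,\delta_\infty\otimes\lambda$. For a Borel set $D\subset\Sp$, the radial part of $\Phi_p\eta$ on $\{\xi\in D,\ |x|<\infty\}$ has density
$$
s^{-1-\alpha}\int_{\xi(x)\in D}g_p(s/|x|)\,\tilde\eta(\rd x),\qquad s>0,
$$
where $s/\infty=0$. The integral is nonincreasing in $s$ and finite almost everywhere, hence finite everywhere. For $p<\infty$ it is a Laplace transform in the variable $s^p$, and for $p=\infty$ it is a tail function. In both cases it determines $\tilde\eta$. When $\alpha\le0$, the part of $\Phi_p\eta$ at infinity determines $\lambda$. This proves Part 1.

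For $0<r<\epsilon$, the function $k_p(r/|x|)/w(x)$ is bounded on $\{|x|\ge r\}$ and bounded away from zero on $\{|x|\ge\epsilon\}$. Also, $k_\infty(r/|x|)=0$ for $|x|\le r$. Together with \eqref{eq:k}, this shows that $\Upsilon_p\nu_n$ is bounded if and only if $w\nu_n$ is bounded and, for $p<\infty$, \eqref{eq:T} holds.

Assume these bounds, and suppose that $w\nu_n\conv\eta$. Take $f\in\mathcal C$ vanishing on $\{|x|\le\delta\}$, and let $Uf(x)=\int_0^\infty f(tx)t^{-1-\alpha}g_p(t)\rd t$. The function $Uf/w$ extends continuously to $\Rb$, with value at $(\infty,u)$ equal to
$$
\int_0^\infty f(su)s^{-1-\alpha}\rd s,\qquad f(\infty,u),\qquad\mbox{or}\qquad k_p(0)f(\infty,u)
$$
according as $\alpha>0$, $\alpha=0$, or $\alpha<0$. For $\alpha\ne0$ this follows by dominated convergence, after substituting $s=t|x|$ when $\alpha>0$. For $\alpha=0$ it follows from $Uf(x)=\int_1^{|x|}f(s\xi(x))s^{-1}\rd s+O(1)$. Hence $\int f\,\rd\Phi_p\eta=\int(Uf/w)\,\rd\eta$.

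Near the origin, $Uf$ vanishes if $p=\infty$ and is $o(\exp\{-(\delta/(2|x|))^p\})$ if $p<\infty$. In the latter case the bound \eqref{eq:T} passes to $\eta$ by the Portmanteau Theorem. So small neighborhoods of the origin contribute uniformly little, and
$$
\int f\,\rd\Upsilon_p\nu_n=\int(Uf/w)\,w\,\rd\nu_n\to\int f\,\rd\Phi_p\eta.
$$
Conversely, if $\Upsilon_p\nu_n\conv\phi$, then the bounds hold and every subsequential limit $\eta$ of $w\nu_n$ satisfies $\Phi_p\eta=\phi$. By Part 1 there is only one such limit.
\end{proof}

\section{Tail Limits}\label{sec:limits}

Throughout this section $1<c_n\to\infty$, and the $A_n$ are $d\times d$ matrices with $A_n\to0$. We call $(c_n,A_n)$ \textbf{regular} for a measure $\phi$ if $\sup_nc_{n+1}/c_n<\infty$ and one of the following holds:
\begin{itemize}
\item each $A_n$ is a positive multiple of the identity, and $\phi\ne0$;
\item each $A_n$ is invertible, and $\phi$ is full.
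\end{itemize}

\begin{theorem}\label{thm:main}
Fix $\alpha<2$ and $p>0$. Let $\mu=\ts(R,b)$ have L\'evy measure $M$, and put $R_n=A_nR$. Consider the following conditions.
\begin{itemize}
\item[(C1)] $c_nwR_n\conv\eta$ for some $\eta$.
\item[(C2)] For every $\epsilon>0$, $\ \sup_nc_n\int_{|x|\le1}e^{-(\epsilon/|x|)^p}R_n(\rd x)<\infty$.
\item[(C3)] For every $K>0$ there is an $\epsilon>0$ with
$$
\lim_{n\to\infty}\log c_n\int|x|^2\int_0^{\epsilon/|x|}c_n^{Kt|x|}t^{1-\alpha}e^{-t^p}\rd t\,R_n(\rd x)=0.
$$
\end{itemize}
1. The sequence $c_nA_n\mu$ converges vaguely if and only if (C1), (C2) and (C3) hold. The sequence $c_nA_nM$ converges vaguely if and only if (C1) and (C2) hold. In each case the limit is $\Phi_p\eta$.\\
2. If $p\le1$, then (C1) and (C2) imply (C3).\\
3. If (C1) holds and $(c_n,A_n)$ is regular for $\eta$, then (C2) and (C3) hold.
\end{theorem}

Combining this with the case $p=\infty$ of Lemma \ref{lem:kernel} gives the form that we use most.

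\begin{corollary}\label{cor:regular}
If one of the sequences $c_nA_n\mu$, $c_nA_nM$, $c_nA_nR^\sharp$, $c_nwR_n$ converges vaguely to a measure for which $(c_n,A_n)$ is regular, then all four converge. Their limits are $\Phi_p\eta$, $\Phi_p\eta$, $\Phi_\infty\eta$ and $\eta$, respectively.
\end{corollary}

\begin{remark}\label{rem:sharp}\normalfont
The hypotheses of Parts 2 and 3 are needed. Let $d=1$, $\beta>0$, $s_j=e^{j!}$, and
$$
R=\sum_{j\ge1}e^{-s_j^\beta}\delta_{s_j},\qquad c_n=e^{s_n^\beta},\qquad A_n=1/s_n.
$$
Then (C1) holds with $\eta=\delta_1$. If $\beta>p$, the atom at $s_1$ violates (C2), so the bound on $c_{n+1}/c_n$ cannot be dropped from Part 3. If $\beta<p$, the atoms below $s_n$ contribute at most $C\exp\{s_n^\beta-\epsilon^ps_n^{p(1-1/n)}\}$ to (C2), which therefore holds. However, \eqref{eq:LI} gives, for a large fixed $T$ and all large $r$,
$$
\mu(|x|>r)\ge\P(|X_0|\le T)\,\P(N=\lceil r+T\rceil)\ge e^{-Cr\log r}.
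$$
Thus for $1<\beta<p$ the sequence $c_nA_n\mu$ is unbounded, and Part 2 fails for every $p>1$.

To see that fullness is needed, let $d=2$, and let $R$ be $\delta_{(0,1)}$ plus the measure $x^{-4}1_{x>1}\rd x$ on the first axis. With $c_n=n$ and $A_n=\mathrm{diag}(n^{-1/3},1/\log\log n)$, condition (C1) holds with $\eta\ne0$, while (C2) fails.
\end{remark}

The proof of Theorem \ref{thm:main} rests on two results that do not involve tempering. The first is an exact criterion for the tail to be produced by a single jump.

\begin{proposition}\label{prop:ID}
Let $\mu$ be any infinitely divisible law with no Gaussian part and with L\'evy measure $M$. Put $M_n=A_nM$ and
$$
I_n(K,\epsilon)=\log c_n\int_{|y|\le\epsilon}|y|^2c_n^{K|y|}M_n(\rd y).
$$
Then $c_nA_n\mu$ is bounded if and only if $c_nM_n$ is bounded and
\begin{equation}\label{eq:U}
\mbox{for every $K>0$ there is an $\epsilon>0$ with }I_n(K,\epsilon)\to0.
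\end{equation}
In this case $c_n\int f\,\rd(A_n\mu-M_n)\to0$ for all $f\in\mathcal C$.
\end{proposition}

\begin{proof}
Let $X_t$ be a L\'evy process with $X_1\sim\mu$. Put $h=\log c_n$ and $Z_t=A_nX_t$. Let $Z^\epsilon$ be $Z$ with its jumps of norm greater than $\epsilon$ removed. The number of jumps removed during $[0,1]$ is Poisson with mean $\pi_n=M_n(|y|>\epsilon)\to0$, and these jumps are independent of $Z^\epsilon$. A star denotes the supremum of the norm over $[0,1]$. Both $Z^*$ and $Z^{\epsilon*}$ tend to zero in probability.

Suppose that $c_nM_n$ is bounded and that \eqref{eq:U} holds. Let $f\in\mathcal C$ vanish on $\{|y|\le2\delta\}$. Take $K=2\sqrt d/\delta$ and $\epsilon\le\delta$ with $I_n(K,\epsilon)\to0$. For a unit vector $e$,
$$
\log\E e^{Kh\langle e,Z_1^\epsilon-\E Z_1^\epsilon\rangle}
=\int_{|y|\le\epsilon}\big(e^{Kh\langle e,y\rangle}-1-Kh\langle e,y\rangle\big)M_n(\rd y)\le K^2hI_n(K,\epsilon)=o(h).
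$$
Markov's inequality in each coordinate gives $\P(|Z_1^\epsilon-\E Z_1^\epsilon|>\delta)\le c_n^{-2+o(1)}$. The covariance of $Z_1^\epsilon$ tends to zero and $Z_1^\epsilon\to0$ in probability, so $\E Z_1^\epsilon\to0$. Hence $\E f(Z_1^\epsilon)=o(1/c_n)$. Conditioning on the number of removed jumps, we get
\begin{align*}
\E f(Z_1)&=e^{-\pi_n}\E f(Z_1^\epsilon)+e^{-\pi_n}\int_{|y|>\epsilon}\E f(Z_1^\epsilon+y)M_n(\rd y)+O(\pi_n^2)\\
&=\int f\,\rd M_n+o(1/c_n),
\end{align*}
because $\pi_n=O(1/c_n)$ and $f$ is bounded and uniformly continuous. This proves the last assertion and the boundedness of $c_nA_n\mu$.

Conversely, suppose that $c_nA_n\mu$ is bounded. For large $n$, Ottaviani's inequality gives $\P(Z^*>2\epsilon)\le2\P(|Z_1|>\epsilon)$. Thus $\P(Z^*\ge\epsilon)=O(1/c_n)$ for every $\epsilon>0$. A jump larger than $2\epsilon$ forces $Z^*>\epsilon$, so $c_nM_n$ is bounded. It follows that, for $0<\epsilon'<\epsilon<1/K$,
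\begin{equation}\label{eq:indep}
0\le I_n(K,\epsilon)-I_n(K,\epsilon')\le\epsilon^2hc_n^{K\epsilon}M_n(|y|>\epsilon')\to0.
\end{equation}

We now use the classical iteration for processes with bounded jumps \cite[Chapter I]{Pro}. We have $\P(Z^{\epsilon*}\ge\epsilon)\le e^{\pi_n}\P(Z^*\ge\epsilon)\le C/c_n$. Apply the strong Markov property at the successive times when $Z^\epsilon$ has moved by more than $\epsilon$. Each such move has size at most $2\epsilon$, so
$$
\P(Z^{\epsilon*}>2j\epsilon)\le(C/c_n)^j,\qquad j\ge1.
$$
Put $\theta=2K\sqrt d\,h$, and take $\epsilon<1/(8K\sqrt d)$. For large $n$,
$$
\E e^{\theta Z^{\epsilon*}}\le\sum_{j\ge0}e^{2(j+1)\epsilon\theta}(C/c_n)^j\le2e^{2\epsilon\theta}.
$$
Averaging the cumulant generating function of the $i$th coordinate of $Z_1^\epsilon$ at $\theta$ and $-\theta$ yields
$$
\int_{|y|\le\epsilon}(\cosh(\theta y_i)-1)M_n(\rd y)\le\log2+2\epsilon\theta.
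$$
There is an absolute constant $C_0$ with $u^2e^u\le C_0(\cosh2u-1)$ for $u\ge0$. Taking $u=Kh|y|$ and using $\max_i|y_i|\ge|y|/\sqrt d$, we find that $K^2hI_n(K,\epsilon)\le C_0d(\log2+2\epsilon\theta)$. Hence $\limsup_nI_n(K,\epsilon)\le4C_0d^{3/2}\epsilon/K$. By \eqref{eq:indep} this limit superior is the same for all small $\epsilon$, so it is zero.
\end{proof}

The second result extracts uniform power bounds from a regular normalization. In it, $v$ denotes a positive number in the scalar case and a nonzero row vector in the matrix case. We treat the two cases together by identifying a scalar matrix with the corresponding number.

\begin{lemma}\label{lem:doubling}
Let $\nu$ be a L\'evy measure with $c_nA_n\nu\conv\phi$, where $(c_n,A_n)$ is regular for $\phi$. Put $G(v)=\nu(|vx|>1)$.\\
1. There are constants $C,K_0>0$ such that, for all $T>0$,
$$
\limsup_{v\to0}\frac{G(v/T)}{G(v)}\le C\phi(|x|\ge T/K_0).
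$$
2. There is an $m\ge2$ with
$$
\|A_n\|^m+\int(|A_nx|^m\wedge1)\nu(\rd x)=O(1/c_n).
$$
\end{lemma}

\begin{proof}
We claim that there are $K_0,\kappa>0$ and $n_0$ such that
\begin{equation}\label{eq:lower}
c_nG(\theta A_n)\ge\kappa\quad\mbox{whenever $n\ge n_0$ and $|\theta|\ge K_0$}.
\end{equation}
Otherwise, there are $n_j\to\infty$ and $|\theta_j|\to\infty$ with $\theta_j/|\theta_j|\to\theta$ and $c_{n_j}G(\theta_jA_{n_j})\to0$. For small $\epsilon$ the open set $\{|x|>\epsilon,\ |\theta\xi(x)|>\epsilon\}$ has positive $\phi$-measure. For large $j$ its finite points satisfy $|\theta_jx|>1$. This contradicts the Portmanteau Theorem.

Given $v$, let $n=n(v)$ be the first index $n\ge n_0$ with $|vA_n^{-1}|\ge K_0$. Since $|vA_n^{-1}|\ge|v|/\|A_n\|$, this index is finite, and it is bounded on each set $\{|v|\ge\delta\}$. Moreover, $n(v)\to\infty$ as $v\to0$. By \eqref{eq:lower}, $G(v)\ge\kappa/c_n$. When $n>n_0$ we also have $|vx|\le K_0|A_{n-1}x|$, and therefore
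$$
\frac{G(v/T)}{G(v)}\le\frac{c_n}{\kappa c_{n-1}}\;c_{n-1}\nu(|A_{n-1}x|\ge T/K_0).
$$
Another application of the Portmanteau Theorem gives Part 1.

Let $G_1(v)=\nu(|vx|>1,\ |x|>1)$, which equals $G(v)$ for $|v|\le1$. By Part 1, $G_1(2v)/G_1(v)$ is bounded on $\{|v|\le\delta\}$ for some $\delta\in(0,1/2)$. On $\{|v|\ge\delta\}$ the function $G_1$ is bounded above and away from zero, by the previous paragraph and monotonicity along rays. So there is an $m\ge2$ with
$$
G_1(Tv)\le(2T)^{m-1}G_1(v)\quad\mbox{for all $v$ and all $T\ge1$}.
$$
Let $|v|\le\delta$. Taking $T=\delta/|v|$ shows that $|v|^m\le CG(v)$. Furthermore,
$$
\int(|vx|^m\wedge1)\nu(\rd x)\le|v|^m\int_{|x|\le1}|x|^m\nu(\rd x)+m\int_1^\infty T^{-m-1}G_1(Tv)\,\rd T\le CG(v).
$$
Apply these bounds to each row $v$ of $A_n$, or to $v=A_n$ in the scalar case. Since $G(v)\le\nu(|A_nx|>1)=O(1/c_n)$, Part 2 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
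We have $A_nM=\Upsilon_pR_n$, so (C3) is the same as \eqref{eq:U}. Part 1 therefore follows from Lemma \ref{lem:kernel} and Proposition \ref{prop:ID}.

For Part 2 we may assume that $R\ne0$. Let $V$ be the span of the support of $R$, and let $a_n$ be the norm of the restriction of $A_n$ to $V$. There is a $\kappa>0$ with $R(|Bx|>\kappa)\ge\kappa$ for every linear map $B:V\to\R^d$ of norm one. Otherwise, compactness and Fatou's Lemma would give such a map vanishing $R$-almost everywhere. Thus, when $a_n>0$,
$$
c_n\kappa\,k_p(1/(\kappa a_n))\le c_nM(|A_nx|>1)\le C.
$$
By \eqref{eq:k}, the sequence $a_n^p\log c_n$ is bounded.

Given $K$, choose $\epsilon\le1$ with $K\epsilon+2K\epsilon^p\le1/2$. Put $\rho_n=(2K\log c_n)^{-1/p}$, so that $a_n/\rho_n$ is bounded. If $|x|\le\rho_n$ and $t|x|\le\epsilon$, then, because $p\le1$,
$$
Kt|x|\log c_n\le K(t|x|)^p\log c_n\le t^p/2.
$$
Hence the set $\{|x|\le\rho_n\}$ contributes to (C3) at most
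$$
C\rho_n^2\log c_n\int\big((a_n|x|/\rho_n)^2\wedge1\big)R(\rd x)=O\big((\log c_n)^{1-2/p}\big)\to0.
$$
Next, $|x|^2\int_0^{\epsilon/|x|}t^{1-\alpha}e^{-t^p}\rd t\le Cw(x)$. By (C1) and (C2), the set $\{|x|>\rho_n\}$ therefore contributes at most
$$
Cc_n^{K\epsilon}\log c_n\int_{|x|>\rho_n}w\,\rd R_n
\le Cc_n^{K\epsilon-1}e^{(\epsilon/\rho_n)^p}\log c_n\le Cc_n^{-1/2}\log c_n\to0.
$$

For Part 3, Lemma \ref{lem:kernel} gives $c_nA_nR^\sharp\conv\Phi_\infty\eta$, so Lemma \ref{lem:doubling} applies to $R^\sharp$. Keeping only $t\in(1/2,1)$ in the definition of $R^\sharp$, we obtain
$$
\int(|x|^m\wedge1)R_n(\rd x)\le C\int(|A_nx|^m\wedge1)R^\sharp(\rd x)=O(1/c_n).
$$
This implies (C2). Consequently $c_nA_nM\conv\Phi_p\eta$, and Lemma \ref{lem:doubling} applies to $M$, possibly with a different $m$. By H\"older's inequality on $\{|x|>1\}$,
$$
\int(|A_nx|^2\wedge1)M(\rd x)\le C\|A_n\|^2+C\Big(\int(|A_nx|^m\wedge1)M(\rd x)\Big)^{2/m}=O(c_n^{-2/m}).
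$$
With $\epsilon=1\wedge(Km)^{-1}$ we get $I_n(K,\epsilon)=O(c_n^{-1/m}\log c_n)\to0$, which is (C3).
\end{proof}

\section{Regular Variation}\label{sec:rv}

For a measure $\nu$ and a Borel set $D\subset\Sp$, write $\nu_D(r)=\nu(|x|>r,\ \xi(x)\in D)$. Let $\varrho\ge0$, and let $\sigma\ne0$ be a finite measure on $\Sp$. As in \cite{G1}, $\nu\in RV_{-\varrho}(\sigma)$ means that there is a slowly varying $\ell$ with
\begin{equation}\label{eq:rv}
\lim_{r\to\infty}\frac{\nu_D(r)}{r^{-\varrho}\ell(r)}=\sigma(D)\quad\mbox{whenever }\sigma(\partial D)=0.
\end{equation}
The measure that carries the right information for every index is $R^\sharp$, whose tail is
\begin{equation}\label{eq:sharp}
R^\sharp_D(r)=r^{-\alpha}\int_r^\infty s^{\alpha-1}R_D(s)\,\rd s.
\end{equation}

\begin{theorem}\label{thm:scalar}
Fix $\alpha<2$, $p>0$ and $\varrho\ge0$, and let $\mu=\ts(R,b)$. Then
$$
\mu\in RV_{-\varrho}(\sigma)\Longleftrightarrow M\in RV_{-\varrho}(\sigma)\Longleftrightarrow R^\sharp\in RV_{-\varrho}(\sigma).
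$$
When these hold, $\varrho\ge\alpha$, and for all $D$ with $\sigma(\partial D)=0<\sigma(D)$,
$$
\mu_D(r)\sim M_D(r)\sim\Gamma\Big(1+\frac{\varrho-\alpha}p\Big)R^\sharp_D(r)\quad\mbox{as }r\to\infty.
$$
The condition on $R^\sharp$ can be restated as follows.\\
1. If $\varrho>\alpha$, it means that $R\in RV_{-\varrho}(\sigma)$.\\
2. If $\varrho=\alpha>0$, it means that $|x|^\alpha R(\rd x)\in RV_0(\sigma)$.\\
3. If $\varrho=\alpha=0$, it means that \eqref{eq:rv} holds with $\int_{|x|>r,\,\xi(x)\in D}\log(|x|/r)R(\rd x)$ in place of $\nu_D(r)$.
\end{theorem}

\begin{proof}
Let $\phi$ be the measure on $\Rb$ with $\phi_D(t)=\sigma(D)t^{-\varrho}$. For $\varrho=0$ it lives on the sphere at infinity. Put $c_n=n^\varrho/\ell(n)$ and $A_n=n^{-1}I$. By monotonicity of tails, \eqref{eq:rv} is equivalent to $c_nA_n\nu\conv\phi$. If it holds for one of our measures, then $c_n\to\infty$ and the normalization is regular.

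The functions $r^\alpha M(|x|>r)$ and $r^\alpha R^\sharp(|x|>r)$ are nonincreasing, since $g_p$ and $g_\infty$ are. This excludes $\varrho<\alpha$ for $M$ and $R^\sharp$, and hence for $\mu$ by Corollary \ref{cor:regular}. For $\varrho\ge\alpha$, define $\eta$ by
$$
(R_0,\lambda)=\begin{cases}((\varrho-\alpha)\phi,\,0)&\mbox{if }\varrho>\alpha\vee0,\\ (0,\,|\alpha|\sigma)&\mbox{if $\varrho=\alpha\vee0$ and $\alpha\ne0$},\\ (0,\,\sigma)&\mbox{if }\varrho=\alpha=0.\end{cases}
$$
Direct integration gives $\Phi_\infty\eta=\phi$ and $\Phi_p\eta=\Gamma(1+(\varrho-\alpha)/p)\phi$. The equivalences and the asymptotics now follow from Corollary \ref{cor:regular} and the injectivity in Lemma \ref{lem:kernel}.

Part 1 is (C1) when $\alpha<0$, since then $w=1$. When $\alpha\ge0$ it is the main theorem of \cite{G1}. In Part 2, the function $w(x)/|x|^\alpha$ extends to a positive continuous function on $\Rb$ that equals one for $|x|\ge1$. So (C1) says that $\ell(n)^{-1}A_n(|x|^\alpha R)\conv\alpha\,\delta_\infty\otimes\sigma$, as required. Part 3 is the definition of $R^\sharp$.
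\end{proof}

\begin{remark}\normalfont
At the index $\varrho=\alpha\ge0$ one cannot replace $R^\sharp$ by $R$. By \eqref{eq:sharp} and Karamata's theorem \cite[Section 1.5]{BGT}, $R\in RV_{-\alpha}(\sigma)$ still implies $\mu\in RV_{-\alpha}(\sigma)$, but the converse fails. For $\alpha>0$, take $R=\sum_{j\ge1}j^{-2}2^{-j\alpha}\delta_{2^j}$. Then $\int_{x>r}x^\alpha R(\rd x)\sim1/\log_2r$ is slowly varying. For $\alpha=0$, take $R=\sum_{j\ge1}4^{-j}\delta_{\exp(2^j)}$. Then $R(x>r)/R^\sharp(x>r)\to0$, so the tail of $R^\sharp$ is slowly varying by \eqref{eq:sharp}. In these examples the tail of $R$ drops at its atoms by factors tending to $2^\alpha$ and $4$, respectively. Hence it is not regularly varying.
\end{remark}

We turn to operator regular variation, for which see \cite{MS}. Let $E$ be a matrix whose eigenvalues have positive real parts, and let $A_n\to0$ be invertible. We write $\nu\in RV(E,A_n)$ if $nA_n\nu\conv\phi$, where $\phi$ is full, has no mass at infinity, and satisfies $t^E\phi=t\cdot\phi$ for all $t>0$. The reciprocals of the real parts of the eigenvalues of $E$ are the tail indices. When $\alpha>0$, let $V_-$ and $V_0$ be the spectral subspaces of $E$ for the eigenvalues with real part less than $1/\alpha$ and equal to $1/\alpha$, respectively.

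\begin{theorem}\label{thm:operator}
Fix $\alpha<2$ and $p>0$, and let $\mu=\ts(R,b)$.\\
1. We have $\mu\in RV(E,A_n)\Longleftrightarrow M\in RV(E,A_n)\Longleftrightarrow R^\sharp\in RV(E,A_n)$.\\
2. If these hold and $\alpha>0$, then $\R^d=V_-\oplus V_0$. The limit for $\mu$ is $\Upsilon_pR_0+L_\lambda$, where $R_0$ is concentrated on $V_-$ and $L_\lambda$ on $V_0$.\\
3. If every tail index exceeds $\alpha$, then $\mu\in RV(E,A_n)$ if and only if $R\in RV(E,A_n)$. If $R_0$ is the limit for $R$, then $\Upsilon_pR_0$ is the limit for $\mu$.
\end{theorem}

Part 2 says that the directions with index $\alpha$ are asymptotically independent of the remaining ones, and that their tail measure is exactly $\alpha$-stable.

\begin{proof}
The measure $\Phi_p\eta$ has no mass at infinity exactly when $\alpha>0$ or $\lambda=0$. Assume this. An invertible linear image of $L_\lambda$ is again of the form $L_{\lambda'}$. So, by Part 1 of Lemma \ref{lem:kernel}, the identity $t^E\Phi_p\eta=t\cdot\Phi_p\eta$ is equivalent to
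\begin{equation}\label{eq:hom}
t^ER_0=t\cdot R_0\quad\mbox{and}\quad t^EL_\lambda=t\cdot L_\lambda.
\end{equation}
None of these conditions depends on $p\in(0,\infty]$. Part 1 now follows from Corollary \ref{cor:regular}.

For Part 2, put $S_t=t^{E-I/\alpha}$. In each complex generalized eigenspace of $E$, with eigenvalue $z$, a nonzero component of $x$ is mapped by $S_t$ to $t^{z-1/\alpha}$ times a nonzero polynomial in $\log t$. It follows that $\liminf_{t\to\infty}|S_tx|>0$ for $x\notin V_-$. It also follows that, for $x\notin V_0$, $|S_tx|\to\infty$ either as $t\to\infty$ or as $t\to0$.

Let $B=\{|x|>\epsilon\}$. Since $wR_0$ is Radon and $\|t^{-E}\|\to0$, \eqref{eq:hom} gives
$$
\int_B|S_tx|^\alpha R_0(\rd x)=\int_{t^EB}|y|^\alpha R_0(\rd y)\to0\quad\mbox{as }t\to\infty.
$$
By Fatou's Lemma, $R_0$ is concentrated on $V_-$. Next, \eqref{eq:hom} and the $\alpha$-homogeneity of $L_\lambda$ give $S_tL_\lambda=L_\lambda$. Hence
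$$
\int|S_tu|^\alpha\lambda(\rd u)=\alpha L_\lambda(|S_tx|>1)=\lambda(\Sp)\quad\mbox{for all }t>0.
$$
By Fatou's Lemma, $\lambda$ is concentrated on $V_0$. Fullness now forces $\R^d=V_-\oplus V_0$.

For Part 3, suppose first that $\mu\in RV(E,A_n)$. Then $\lambda=0$, by Part 2 if $\alpha>0$ and by the first sentence of the proof otherwise. Dividing (C1) by $w$ gives $nA_nR\conv R_0$. The measure $R_0$ is full and satisfies \eqref{eq:hom}, so $R\in RV(E,A_n)$.

Conversely, let $R\in RV(E,A_n)$ with limit $R_0$. Choose $\alpha\vee0<\beta<\beta'$ with $\beta'$ below every tail index. For large $t$ we have $\|t^E\|\le t^{1/\beta'}$, so homogeneity gives $R_0(|x|\ge T)=O(T^{-\beta'})$. Applying Part 1 of Lemma \ref{lem:doubling} to $R$, we find a $T>1$ with $G(v/T)\le T^{-\beta}G(v)$ for all small $v$. Iterating this for the rows of $A_n$ gives, for all large $n$ and all $j\ge0$,
$$
nR(|A_nx|>\sqrt d\,T^j)\le dT^{-j\beta}\,nR(|A_nx|>1)\le CT^{-j\beta}.
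$$
Therefore $\lim_{s\to\infty}\limsup_nn\int_{|x|>s}w\,\rd(A_nR)=0$, and (C1) holds with $\eta=wR_0$. Corollary \ref{cor:regular} and \eqref{eq:hom} complete the proof.
\end{proof}

\section{Exact Tail Asymptotics}\label{sec:exact}

The limits above are normalized at a single scale, so they do not give the asymptotics of rapidly decreasing tails. We now treat every $R\ne0$. Write $\bar M(r)=M(|x|>r)$. Put $\gamma=0$ if $p<1$, and $\gamma=\inf\{1/|x|:x\in\operatorname{supp}R\}$ if $p=1$.

\begin{theorem}\label{thm:exact}
Fix $\alpha<2$ and $p>0$, and let $X\sim\ts(R,b)$.\\
1. Suppose that $p<1$, or that $p=1$ and $\alpha>0$. If $R\ne0$, then $\E e^{\gamma|X|}<\infty$, and for every continuous function $f$ on $\Sp$,
$$
\E\big[f(\xi(X));\,|X|>r\big]=\int_{|x|>r}f(\xi(x))\,\E e^{\gamma\langle\xi(x),X\rangle}M(\rd x)+o(\bar M(r)).
$$
In particular, $\P(|X|>r)\sim\bar M(r)$ if $p<1$ or if $R$ has unbounded support.\\
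2. For every other pair $(\alpha,p)$ there is an $R$ on $(0,\infty)$ with unbounded support such that $\E|X|^3=\infty$ and $\limsup_{r\to\infty}\P(|X|>r)/\bar M(r)=\infty$.
\end{theorem}

For $p<1$, $\alpha<0$ and finite $R$, the subexponentiality of the jump sizes, which is our first step, is also an instance of the results on products in \cite{XCWC}. Multivariate results for L\'evy measures with almost radially decreasing densities are given in \cite{KP}. Our $M$ need not have a density.

A law $F$ on $[0,\infty)$ with tail $\bar F$ belongs to $\mathcal S(\gamma)$ if $\bar F(r-y)/\bar F(r)\to e^{\gamma y}$ for all $y$, and $\overline{F*F}(r)/\bar F(r)\to2\int e^{\gamma y}F(\rd y)<\infty$. We need the following standard fact; see \cite{EGV} for $\gamma=0$ and \cite{Pakes}, \cite{Wat} in general.

\begin{lemma}\label{lem:CE}
Let $F\in\mathcal S(\gamma)$. Let $Y$ be the sum of a compound Poisson variable with L\'evy measure $\tau F$ and an independent nonnegative variable having all exponential moments. Then $\E e^{\gamma Y}<\infty$ and $\P(Y>r)\sim\tau\bar F(r)\,\E e^{\gamma Y}$.
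\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The radial part of $M$ has density $m(s)=s^{-1-\alpha}q(s^p)$, where
$$
q(u)=\int e^{-u/|x|^p}|x|^\alpha R(\rd x).
$$
The function $q$ is decreasing and log-convex, and $-q'/q$ decreases to the infimum of $|x|^{-p}$ over the support of $R$. Thus $m(s-y)/m(s)\to e^{\gamma y}$ as $s\to\infty$, for each $y$.

Let $1\le y\le s/2$. If $p<1$, then $s^p-(s-y)^p\le(2^p-1)y^p$, and log-convexity gives
$$
q(y^p)q((s-y)^p)\le q(s^p)\,q\big(y^p+(s-y)^p-s^p\big)\le q(s^p)\,q\big((2-2^p)y^p\big).
$$
If $p=1$, it gives $q(y)q(s-y)\le q(1)q(s-1)\le Cq(s)$. So $m(y)m(s-y)/m(s)$ is at most $Cy^{-1-\alpha}q((2-2^p)y^p)$ in the first case and $Cy^{-1-\alpha}$ in the second. Under the assumptions of Part 1, these bounds are integrable on $(1,\infty)$. By dominated convergence,
$$
\frac1{m(s)}\int_1^{s-1}m(y)m(s-y)\,\rd y\to2\int_1^\infty e^{\gamma y}m(y)\,\rd y<\infty.
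$$
Integrating in $s$ shows that the law of $|J_1|$ in \eqref{eq:LI} belongs to $\mathcal S(\gamma)$. Put $Y=|X_0|+\sum_i|J_i|\ge|X|$. Lemma \ref{lem:CE} gives $\E e^{\gamma Y}<\infty$ and $\P(Y>r)\sim\bar M(r)\E e^{\gamma Y}$.

Fix $T>1$, and let $B$ be the event that $Y-|J_i|\le T$ for some $i$. On $\{Y>r\}$ with $r>2T$ there is at most one such $i$. The Mecke formula for the Poisson process $(J_i)$ therefore gives
\begin{align}
\P(Y>r,\,B)&=\E[\bar M(r-Y);\,Y\le T],\label{eq:M1}\\
\E[f(\xi(X));\,|X|>r,\,B]&=\E\Big[\int_{|x+X|>r}f(\xi(x+X))M(\rd x);\ Y\le T\Big].\label{eq:M2}
\end{align}
It follows from \eqref{eq:M1} that
\begin{equation}\label{eq:rest}
\P(Y>r,\,B^c)/\bar M(r)\to\E[e^{\gamma Y};\,Y>T].
\end{equation}

We claim that, uniformly over Borel functions $a$ on $\Sp$ with $|a|\le T+1$,
\begin{equation}\label{eq:shift}
\int_{|x|>r-a(\xi(x))}f(\xi(x))M(\rd x)=\int_{|x|>r}f(\xi(x))e^{\gamma a(\xi(x))}M(\rd x)+o(\bar M(r)).
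\end{equation}
For $\gamma=0$ this follows from $\bar M(r\pm(T+1))\sim\bar M(r)$. For $\gamma>0$ we have $p=1$, and the difference of the two integrals is
$$
\int f(\xi(x))\Big[k_1\Big(\frac{r-a(\xi(x))}{|x|}\Big)-e^{\gamma a(\xi(x))}k_1\Big(\frac r{|x|}\Big)\Big]R(\rd x).
$$
Since $k_1(s+u)\le e^{-u}k_1(s)$ for $u\ge0$, the set $\{1/|x|\ge\gamma+\epsilon\}$ contributes $O(e^{-(\gamma+\epsilon)r})$. This is $o(\bar M(r))$, because $\bar M(r)=e^{-\gamma r+o(r)}$. On $\{\gamma\le1/|x|<\gamma+\epsilon\}$, \eqref{eq:k} shows that the ratio of the two values of $k_1$ is uniformly $e^{a(\xi(x))/|x|}(1+o(1))$. Letting $\epsilon\downarrow0$ proves \eqref{eq:shift}.

Uniformly for $|z|\le T$, as $|x|\to\infty$ we have $|x+z|=|x|+\langle\xi(x),z\rangle+o(1)$ and $\xi(x+z)=\xi(x)+o(1)$. We may assume that $f\ge0$. Bound the inner integral in \eqref{eq:M2} from above and below using \eqref{eq:shift} with $a(u)=\langle u,X\rangle\pm\epsilon$, and let $\epsilon\downarrow0$. This shows that \eqref{eq:M2} equals
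$$
\int_{|x|>r}f(\xi(x))\,\E\big[e^{\gamma\langle\xi(x),X\rangle};\,Y\le T\big]M(\rd x)+o(\bar M(r)).
$$
Using \eqref{eq:rest} and letting $T\to\infty$ gives Part 1.

For Part 2, assume that $p>1$, or that $p=1$ and $\alpha\le0$. For a measure $\nu$ on $(0,\infty)$, put
$$
H_\nu(r)=(\nu\otimes\nu)(x>1,\ y>1,\ x+y>r).
$$
Let $R'$ be a measure on $(0,\infty)$ with finitely many atoms and no other mass, the largest atom being at $s\ge1$. Put $M'=\Upsilon_pR'$. We claim that
\begin{equation}\label{eq:two}
H_{M'}(r+T)/\bar M'(r)\to\infty\quad\mbox{for each fixed }T>0.
\end{equation}
Write $t=r/s$, so that $\bar M'(r)\le Ck_p(t)$. If $p>1$, then for large $r$ we have $H_{M'}(r+T)\ge C^{-1}k_p((t+T)/2)^2$. The claim follows from \eqref{eq:k}, because $2^{1-p}<1$. If $p=1$, then \eqref{eq:k} gives
$$
H_{M'}(r+T)\ge C^{-1}\int_1^{t/2}k_1(t+T-y)y^{-1-\alpha}e^{-y}\rd y\ge C^{-1}k_1(t)\int_1^{t/2}y^{-1-\alpha}\rd y,
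$$
and the last integral tends to infinity because $\alpha\le0$.

We construct $R=\sum_{j\ge1}s_j^{-3}\delta_{s_j}$ inductively, starting with $s_1=2$. Given $s_1,\dots,s_n$, let $M^{(n)}$ be the L\'evy measure generated by the first $n$ atoms. By \eqref{eq:two}, we can choose $r_n\ge n$ with $H_{M^{(n)}}(r_n+n)\ge n\bar M^{(n)}(r_n)$. Then choose $s_{n+1}\ge2s_n$ with $1/s_{n+1}\le\bar M^{(n)}(r_n)$.

We have $\int x^2R(\rd x)<\infty=\int x^3R(\rd x)$. So $R$ is a Rosi\'nski measure, and $\E|X|^3=\infty$ by the moment theorem of \cite{G1}. Since $k_p(t)\le Ct^{-2}$ for all $t>0$,
$$
\bar M(r_n)\le\bar M^{(n)}(r_n)+C\sum_{j>n}s_j^{-1}\le C\bar M^{(n)}(r_n).
$$
On the other hand, the event $\{N=2,\ |X_0|\le n\}$ in \eqref{eq:LI} gives, for large $n$,
$$
\P(|X|>r_n)\ge C^{-1}H_M(r_n+n)\ge C^{-1}n\bar M^{(n)}(r_n).
$$
Hence $\P(|X|>r_n)/\bar M(r_n)\to\infty$.
\end{proof}

\end{document}
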